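\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\No}{N^{out}_{\C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{A Cellular Computation of the Hochschild Cohomology of Dimer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a zigzag consistent dimer in a torus, Wong computed the Hochschild cohomology of the Jacobi algebra and the compactly supported Hochschild cohomology of its category of matrix factorizations. We give a short proof of both results. The Calabi--Yau resolution yields a Hochschild complex that splits by weight. Each nonzero piece is either unchanged by inverting the potential, or is the cellular chain complex of a subspace of the torus: the whole torus, a union of annuli, or the set of vertices. The Batalin--Vilkovisky structure can be read from the same complexes.
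\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A dimer model $\Q$ in a torus $\Sigma$ is a quiver that cuts $\Sigma$ into polygons with coherently oriented boundaries. It determines an algebra $J$, the Jacobi algebra, with a distinguished central element $\ell$. When $\Q$ is zigzag consistent, $J$ is Calabi--Yau of dimension three \cite{Davison}, and it is a noncommutative crepant resolution of its center $\zc$, the coordinate ring of a toric Gorenstein threefold \cite{Broomhead,Boc12}. Bocklandt \cite{Boc16} showed that $(J,\ell)$ is a Landau--Ginzburg mirror of a punctured surface, with one puncture for each zigzag cycle of $\Q$. The Hochschild invariants of this model were determined by Wong \cite{Wong}. Here we reprove the two main theorems of that paper by a shorter route.

Let $Z_1,\dots,Z_K$ be the zigzag cycles, and let $-\eta_1,\dots,-\eta_N$ be their distinct homology classes in cyclic order. Write $\sigma_i$ for the cone spanned by $\eta_i$ and $\eta_{i+1}$. Let $\No$ be the three-dimensional space of complex gradings of $J$ modulo inner ones. Let $S_i$ be the vector space with basis the lattice points $\alpha\in\Int\sigma_i$. We realize $\alpha$ as a vector field $x_\alpha\ell^{-1}\partial_i$ on $\operatorname{Spec}\zc[\ell^{-1}]$ (see \S\ref{sec:matchings}), and wedge products with $S_i$ are taken among polyvector fields.

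\begin{thm}[{\cite[Theorem 1.2]{Wong}}]\label{thm:A}
For a zigzag consistent dimer in a torus, $HH^k(J)=0$ when $k>3$, and there are isomorphisms of vector spaces
\begin{align*}
HH^0(J)&\cong\zc,\\
HH^1(J)&\cong\zc\otimes\No\ \oplus\ \bigoplus_{i}S_i,\\
HH^2(J)&\cong\zc\otimes\Lambda^2\No\ \oplus\ \bigoplus_{i}S_i\wedge\No\ \oplus\bigoplus_{1\le j\le K,\ n\ge1}\C Z_j^n,\\
HH^3(J)&\cong\zc\otimes\Lambda^3\No\ \oplus\ \bigoplus_{i}S_i\wedge\Lambda^2\No\ \oplus\bigoplus_{1\le j\le K,\ n\ge1}\C Z_j^n\ \oplus\ \C\Q_0 .
\end{align*}
They respect the grading by the weight lattice of \S\ref{sec:matchings}, if $\C\Q_0$ is given the weight of $\ell^{-1}$, and $Z_j^n$ is given that of $x_{n\eta_i}\ell^{-1}$ when $[Z_j]=-\eta_i$.
\end{thm}

In the arXiv version of \cite{Wong} the last sum in $HH^2$ is indexed by $n>1$. Additively this is a relabelling. With the weights above, $n=1$ does occur, as it does in the examples given there.

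\begin{thm}[{\cite[Theorem 1.3]{Wong}}]\label{thm:B}
For a zigzag consistent dimer in a torus whose mirror surface has genus $g^\vee$,
\begin{align*}
HH_c^{\mathrm{even}}\big(MF(J,\ell)\big)&\cong\C\ \oplus\bigoplus_{1\le j\le K,\ n\ge1}\C Z_j^n,\\
HH_c^{\mathrm{odd}}\big(MF(J,\ell)\big)&\cong\C^{2g^\vee+K-1}\ \oplus\bigoplus_{1\le j\le K,\ n\ge1}\C Z_j^n .
\end{align*}
\end{thm}

The original proof treats one degree at a time. It finds $HH^1$ by classifying derivations, and $HH^3$ by analyzing how the relations rewrite one minimal path into another. It deduces $HH^2$ from the exactness of the Connes differential. Theorem \ref{thm:B} is then obtained by evaluating $\{\ell,-\}$ on generators, using a localization theorem for Batalin--Vilkovisky (BV) algebras and explicit formulas for products and brackets.

We replace these steps by one observation. In a fixed weight, the Hochschild complex of the Calabi--Yau resolution has a basis of vertices and arrows, and perfect matchings decide which of them occur. For the weight of the minimal central element in a class $\alpha\in H_1(\Sigma,\Z)$, it computes the homology of $\Sigma\setminus\Gamma_\alpha$. Here $\Gamma_\alpha$ is a subgraph of the dual bipartite graph, and it is either empty, a union of parallel zigzag cycles, or the whole graph. This gives Theorem \ref{thm:A} in all degrees at once. The bracket with $\ell$ becomes a Koszul differential, and Theorem \ref{thm:B} takes the form
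\begin{equation}\label{eq:graphs}
HH_c^*\big(MF(J,\ell)\big)\cong\bigoplus_{\alpha\in H_1(\Sigma,\Z)}H^*(\Gamma_\alpha,\C).
\end{equation}
No result of \cite{Wong} is used. The results we quote are standard ones on which that paper also relies.

Several ideas come from earlier work. Reading the multigraded pieces of a resolution as chain complexes of subspaces is the method of cellular resolutions of Bayer and Sturmfels \cite{BS}. Craw and Quintero V\'elez \cite{CQV} showed that the resolution of a dimer algebra is cellular. The exterior algebras in Proposition \ref{prop:homology} have the same shape as Danilov's description of forms on a toric variety \cite{Danilov}. From \cite{Wong} we keep the comparison with $J[\ell^{-1}]$, the use of the spectral sequence of C\u{a}ld\u{a}raru and Tu \cite{CT}, and the idea that weights force it to degenerate. The annuli between parallel zigzags also appear there, in the computation of $HH_0$.

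More recently, Cho, Hong, Jin and Lee \cite{CHJL} identified the ring $HH_c^*$ with the symplectic cohomology of the mirror. They work with the same resolution, and refer to \cite{Wong} for the explicit computation. On the other side of the mirror, Bocklandt and van de Kreeke \cite{BvdK} computed the Hochschild cohomology of gentle $A_\infty$-algebras.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:jacobi} proves Theorem \ref{thm:A}, and Section \ref{sec:mf} proves Theorem \ref{thm:B}. The BV structure is described in \S\ref{sec:BV}, which is not needed for either theorem.

\section{Preliminaries}\label{sec:prelim}

Paths are composed from left to right, and $t(p)$, $h(p)$ are the tail and head of $p$. Homology has complex coefficients unless others are indicated.

\subsection{Dimer models and Jacobi algebras}
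A \textbf{dimer} in the oriented torus $\Sigma$ is an embedded finite quiver $\Q=(\Q_0,\Q_1)$ whose complement is a union of discs, each bounded by an oriented cycle of length at least three. The set of these faces is $\Q_2$. Each arrow $a$ borders one anticlockwise and one clockwise face, with boundaries $aR_a^+$ and $aR_a^-$. The dual graph $\Gamma\subset\Sigma$ has a node in each face and an edge across each arrow.

The \textbf{Jacobi algebra} is
\[
J=\C\Q/(R_a^+-R_a^-\mid a\in\Q_1).
\]
All face boundaries based at a vertex $v$ are equal in $J$, and the sum of these elements over $v$ is the central element $\ell$. In $\hJ=J[\ell^{-1}]$ each arrow has an inverse $a^{-1}=\ell^{-1}R_a^\pm$. Products of arrows and their inverses are called \textbf{weak paths}.

A \textbf{zigzag} is a path whose successive pairs of arrows run alternately along anticlockwise and clockwise faces. Its primitive period is a \textbf{zigzag cycle}, which we also view as a closed walk in $\Gamma$. Every arrow lies on a zigzag cycle. We assume throughout that $\Q$ is \textbf{zigzag consistent}: in the universal cover, the two zigzag rays starting with a given arrow share no other arrow. Let $m_i$ be the number of zigzag cycles of class $-\eta_i$, so that $K=\sum_i m_i$.

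The mirror surface carries the dual dimer \cite[\S8]{Boc16}, which has $K$ vertices, $|\Q_1|$ arrows and $|\Q_2|$ faces. Since $\chi(\Sigma)=0$, we get $2-2g^\vee=K-|\Q_0|$, that is,
\begin{equation}\label{eq:genus}
2g^\vee+K-1=|\Q_0|+1 .
\end{equation}

\subsection{Perfect matchings and weights}\label{sec:matchings}
A \textbf{perfect matching} is a set $P$ of arrows containing exactly one arrow of each face. Let $\deg_P$ count the arrows of $P$ with sign. The difference of two matchings is a $1$-cocycle. Fixing one matching $P_o$, we place each $P$ at the point $[P-P_o]\in H^1(\Sigma,\mathbb R)$.

\begin{thm}[{\cite[\S\S3.3--3.4]{Gulotta}; see also \cite{IU}, \cite[Theorem 1.47]{ABC}}]\label{thm:polygon}
The convex hull of the perfect matchings is a polygon whose edges have inward normals $\eta_1,\dots,\eta_N$.
\begin{enumerate}
\item Exactly one matching $P_i$ lies at the corner between the edges with normals $\eta_i$ and $\eta_{i+1}$.
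\item The symmetric difference of $P_{i-1}$ and $P_i$ is the disjoint union of the $m_i$ zigzag cycles of class $-\eta_i$. The matchings on the edge between them are the $2^{m_i}$ matchings obtained from $P_i$ by switching along some of these cycles.
\end{enumerate}
\end{thm}

The symmetric difference of two matchings consists of disjoint simple cycles of $\Gamma$. So the zigzag cycles in (2) are disjoint simple closed curves in $\Sigma$, of nonzero homology class.

The \textbf{weight lattice} $M$ is the group of integral $1$-cycles of the graph $\Q$, modulo differences of face boundaries. Let $\omega\in M$ be the common class of the face boundaries. Each matching gives a homomorphism $\deg_P\colon M\to\Z$ with $\deg_P\omega=1$. Hence
\[
M/\Z\omega=H_1(\Sigma,\Z),\qquad M\cong\Z^3,
\]
and the plane $P^\perp=\ker(\deg_P)\subset M_\C=M\otimes\C$ projects isomorphically onto $H_1(\Sigma)$.

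A complex grading of $J$ is a function $\Q_1\to\C$ with the same sum on every face, and the inner gradings are the coboundaries. Thus $\No=\Hom(M,\C)$. We regard $\C[M]\otimes\Lambda^*\No$ as the polyvector fields on $\operatorname{Spec}\C[M]$, and write $\partial_i\in\No$ for $\deg_{P_i}$.

Fix a spanning tree of $\Q$. The \textbf{weight} $|p|\in M$ of a weak path $p$ is the class of the cycle obtained by closing up $p$ in the tree. This grades $J$ and $\hJ$ by $M$, with $|\ell|=\omega$.

\begin{thm}[Bocklandt, Broomhead]\label{thm:toric}
\leavevmode
\begin{enumerate}
\item The map $J\to\hJ$ is injective \cite[Theorem 5.5]{Boc12}.
\item The rule $p\mapsto x^{|p|}e_{t(p),h(p)}$ defines an isomorphism $\hJ\cong\operatorname{Mat}_{\Q_0}(\C[M])$ \cite[Theorem 7.4]{Boc13}.
\item A weak path $p$ lies in $J$ if and only if $\deg_Pp\ge0$ for every perfect matching $P$ \cite[Lemma 3.19]{ABC}, \cite{Broomhead}.
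\end{enumerate}
\end{thm}

In particular $\ell=x^\omega$, and $\zc=\C[M^+]$, where
\[
M^+=\{\mu\in M\mid\deg_P\mu\ge0\text{ for all }P\}.
\]
Each $\alpha\in H_1(\Sigma,\Z)$ has a unique lift $\mu_\alpha\in M$ with $\min_P\deg_P\mu_\alpha=0$. The elements of $M^+$ are the $\mu_\alpha+k\omega$ with $k\ge0$. Put
\[
x_\alpha=x^{\mu_\alpha},\qquad I_\alpha=\{P\mid\deg_P\mu_\alpha=0\}.
\]
Then $I_\alpha$ consists of the matchings on the face of the polygon where the linear function $\alpha$ is smallest. That face is the corner $P_i$ if $\alpha\in\Int\sigma_i$. It is the edge from $P_{i-1}$ to $P_i$ if $\alpha=n\eta_i$ with $n\ge1$, and it is the whole polygon if $\alpha=0$.

\subsection{The Calabi--Yau structure}
Let $\PP$ be the following complex of projective $J$-bimodules. It has a generator $[c]$ for each symbol $c$ in the table, where $v\in\Q_0$ and $a\in\Q_1$. The generator $[c]$ spans a copy of $Jt(q_c)\otimes h(q_c)J$ and has weight $|q_c|$.
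\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
\text{degree}&c&q_c&\text{differential of }[c]\\ \hline
0&v&v&0\\
1&a&a&a[h(a)]-[t(a)]a\\
2&\bar a&R_a^\pm&\sum_{R_a^+=pbq}p[b]q-\sum_{R_a^-=pbq}p[b]q\qquad(b\in\Q_1)\\
3&\bar v&\ell v&\sum_{t(a)=v}a[\bar a]-\sum_{h(a)=v}[\bar a]a
\end{array}
\]

\begin{thm}[{\cite{Davison}; see \cite[\S4]{Boc12}}]\label{thm:CY}
The complex $\PP$ is a self-dual resolution of $J$. In particular, $J$ is Calabi--Yau of dimension three.
\end{thm}

Since $\PP$ is graded and finitely generated, $HH^*(J)$ is the direct sum of its weight spaces $HH^*(J)_\mu$, and these are computed by homogeneous Hochschild cochains. Let $B$ denote the Connes differential.

\begin{thm}[\cite{VdB,Ginzburg,Lambre}]\label{thm:duality}
There is a class $\pi\in HH_3(J)$ such that $f\mapsto f\cap\pi$ is an isomorphism of $\zc$-modules $HH^k(J)\to HH_{3-k}(J)$ for all $k$. The operator $\Delta$ corresponding to $B$ generates the Gerstenhaber bracket. In particular,
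\[
\{\ell,f\}=\pm\big(\Delta(\ell f)-\ell\Delta f\big),
\]
with a sign depending only on the degree of $f$.
\end{thm}

We form Hochschild chains over the separable subalgebra $\C\Q_0$. They are then spanned by tensors $p_0\otimes\dots\otimes p_k$ of paths whose product is a closed path. The matrix trace and the Hochschild--Kostant--Rosenberg theorem identify $HH_*(\hJ)$ with the differential forms $\C[M]\otimes\Lambda^*M_\C$, where $\mu\in M$ stands for $d\log x^\mu$. They identify $B$ with the de Rham differential \cite[\S\S1.2, 2.3, 3.2]{Loday}. Composing with $HH_*(J)\to HH_*(\hJ)$ gives a $\zc$-linear map
\begin{equation}\label{eq:rho}
\rho\colon HH_*(J)\to\C[M]\otimes\Lambda^*M_\C,\qquad
p_0\otimes\dots\otimes p_k\mapsto\tfrac1{k!}\,x^{|p_0\cdots p_k|}\,|p_1|\wedge\dots\wedge|p_k| .
\end{equation}
When working in a fixed weight $\mu$ we omit the factor $x^\mu$. The compatibility with $B$ then reads
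\begin{equation}\label{eq:B}
\rho(By)=\mu\wedge\rho(y)\qquad\text{for }y\in HH_*(J)_\mu .
\end{equation}

\subsection{Matrix factorizations}
The differential $\Z/2$-graded category $MF(J,\ell)$ has as objects the finitely generated projective $\Z/2$-graded $J$-modules with an odd endomorphism of square $\ell$. Its \textbf{compactly supported} Hochschild cohomology, also called Hochschild cohomology of the second kind, is defined by totalizing the Hochschild complex with direct sums.

Let $C^n=\Hom(J^{\otimes n},J)$, with Hochschild differential $d_J$. Let $d_\ell=\pm\{\ell,-\}\colon C^n\to C^{n-1}$ be the alternating sum of the insertions of $\ell$. It squares to zero and anticommutes with $d_J$.

\begin{thm}[{\cite[\S2.6]{PP}}]\label{thm:PP}
The space $HH_c^*(MF(J,\ell))$ is the cohomology of $\big(\bigoplus_nC^n,\ d_J+d_\ell\big)$, graded by the parity of $n$.
\end{thm}

\section{Hochschild cohomology of the Jacobi algebra}\label{sec:jacobi}

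\subsection{Weight decomposition}
Erasing the coefficients in the differential of $\PP$ leaves a finite-dimensional complex $D$, with basis the symbols $v,a,\bar a,\bar v$ and with
\[
\partial a=h(a)-t(a),\qquad
\partial\bar a=R_a^+-R_a^-,\qquad
\partial\bar v=\sum_{t(a)=v}\bar a-\sum_{h(a)=v}\bar a .
\]
Here a path is read as the sum of its arrows.

\begin{lem}\label{lem:weights}
For each $\mu\in M$, the weight $\mu$ part of $\hJ\otimes_{J^e}\PP$ is $D$. The weight $\mu$ part of $J\otimes_{J^e}\PP$ is the subcomplex
\[
D^\mu=\operatorname{span}\{c\mid\deg_Pq_c\le\deg_P\mu\text{ for all }P\}.
\]
Thus $HH_*(J)_\mu=H_*(D^\mu)$, and the map to $HH_*(\hJ)_\mu$ is induced by $D^\mu\subset D$.
\end{lem}

\begin{proof}
We have $\hJ\otimes_{J^e}\PP=\bigoplus_ch(q_c)\hJ\,t(q_c)\otimes[c]$, where $y\otimes p[c]q=qyp\otimes[c]$. By Theorem \ref{thm:toric}(2), the elements $x^\mu q_c^{-1}\otimes[c]$ are a basis in weight $\mu$. Every term $p[c']q$ in the differential of $[c]$ satisfies $pq_{c'}q=q_c$, and so
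\[
x^\mu q_c^{-1}\otimes p[c']q=x^\mu q_{c'}^{-1}\otimes[c'] .
\]
The differential in this basis is therefore that of $D$. Theorem \ref{thm:toric}(3) says that $x^\mu q_c^{-1}\in J$ exactly when $c\in D^\mu$. Finally, $\hJ$ is a central localization of $J$, so $\hJ\otimes_J\PP\otimes_J\hJ$ resolves $\hJ$, and $\hJ\otimes_{J^e}\PP$ computes $HH_*(\hJ)$.
\end{proof}

Each $\deg_Pq_c$ is $0$ or $1$. Hence $D^\mu=0$ for $\mu\notin M^+$, and $D^\mu=D$ for $\mu\in\omega+M^+$. Only the weights $\mu_\alpha$ remain. For these, $c$ occurs exactly when $\deg_Pq_c=0$ for all $P\in I_\alpha$. So $D^{\mu_\alpha}$ has the following basis:
\begin{itemize}
\item all vertices $v$;
\item the arrows $a$ that lie in \emph{no} matching of $I_\alpha$;
\item the symbols $\bar a$ for which $a$ lies in \emph{every} matching of $I_\alpha$.
\end{itemize}
Let $\Gamma_\alpha$ be the subgraph of $\Gamma$ formed by the remaining arrows, those in some but not all matchings of $I_\alpha$, together with their end nodes. Let $X_\alpha\subset\Sigma$ be the union of the vertices, arrows and faces of $\Q$ that $\Gamma_\alpha$ does not meet.

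\begin{lem}\label{lem:cells}
The complex $D^{\mu_\alpha}$ is the cellular chain complex of a cell structure on $X_\alpha$, and $X_\alpha$ is a deformation retract of $\Sigma\setminus\Gamma_\alpha$.
\end{lem}

\begin{proof}
A face belongs to $X_\alpha$ exactly when all matchings of $I_\alpha$ choose the same arrow $a$ on it. Its other arrows then lie in none of them, and the second face along $a$ also belongs to $X_\alpha$. Erasing each such $a$ merges its two faces into one $2$-cell with boundary $R_a^+-R_a^-$. The cells are now the listed basis elements, with the required boundaries.

For the retraction, project each face met by $\Gamma_\alpha$ radially away from its node. Then shrink the two halves of each arrow crossed by $\Gamma_\alpha$ to their end vertices.
\end{proof}

In degrees $0$ and $1$, the complex $\PP$ embeds in the bar resolution in the evident way. The element $a\in D^\mu$ becomes the Hochschild chain $x^\mu a^{-1}\otimes a$. By \eqref{eq:rho}, it follows that
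\begin{equation}\label{eq:low}
\rho(v)=1\ \text{ for a vertex }v,\qquad
\rho(\gamma)=[\gamma]\in M_\C\ \text{ for a $1$-cycle }\gamma .
\end{equation}
A $1$-cycle in $D^{\mu_\alpha}$ avoids each $P\in I_\alpha$. Its image under $\rho$ is therefore the unique lift to $P^\perp$ of its class in $H_1(\Sigma)$.

\subsection{Hochschild homology}

\begin{prop}\label{prop:homology}
The space $HH_*(J)_\mu$ is zero for $\mu\notin M^+$. In the other weights it is as follows.
\begin{enumerate}
\item If $\mu\in\omega+M^+$, then $\rho$ maps it isomorphically onto $\Lambda^*M_\C$.
\item If $\mu=\mu_\alpha$ with $\alpha\in\Int\sigma_i$, then $\rho$ maps it isomorphically onto $\Lambda^*P_i^\perp$.
\item If $\mu=\mu_{n\eta_i}$ with $n\ge1$, then it has dimension $m_i$ in degrees $0$ and $1$ and vanishes in other degrees. Its image under $\rho$ is $\C\oplus\C\mu$.
\item If $\mu=0$, then it is $\C\Q_0$ in degree $0$, and its image under $\rho$ is $\C$.
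\end{enumerate}
\end{prop}

\begin{proof}
(1) Here $D^\mu=D$, so localization is an isomorphism in weight $\mu$.

(2) Here $I_\alpha=\{P_i\}$, so $\Gamma_\alpha$ is empty and $X_\alpha=\Sigma$. By \eqref{eq:low}, $\rho$ gives isomorphisms $H_0(\Sigma)\to\C$ and $H_1(\Sigma)\to P_i^\perp$. Since $\mu$ is a nonzero vector of the plane $P_i^\perp$, \eqref{eq:B} gives
\[
\rho\big(BH_1(\Sigma)\big)=\mu\wedge P_i^\perp=\Lambda^2P_i^\perp .
\]
As $H_2(\Sigma)$ is a line, $\rho$ maps it isomorphically onto $\Lambda^2P_i^\perp$.

(3) By Theorem \ref{thm:polygon}(2), $\Gamma_{n\eta_i}$ consists of $m_i$ disjoint simple closed curves of class $-\eta_i$. Their complement is a union of $m_i$ annuli with cores of class $\eta_i$. The lift of $\eta_i$ to $P_i^\perp$ is $\mu/n$.

(4) Every arrow lies on a zigzag cycle, so by Theorem \ref{thm:polygon}(2) it belongs to some but not all matchings. Thus $\Gamma_0=\Gamma$ and $X_0=\Q_0$.
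\end{proof}

\subsection{Hochschild cohomology}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:homology}, $\rho$ identifies $HH_3(J)$ with $\ell\zc\otimes\Lambda^3M_\C$. The class $\pi$ generates this $\zc$-module. The units of $\zc$ are scalars, because $M^+\cap-M^+=0$. Hence $\rho(\pi)=\ell\,\vol$ for some nonzero $\vol\in\Lambda^3M_\C$. In particular $\pi$ has weight $\omega$, and duality gives
\begin{equation}\label{eq:shift}
HH^k(J)_{\mu-\omega}\cong HH_{3-k}(J)_\mu=H_{3-k}(D^\mu).
\end{equation}

Contraction with $\vol$ identifies $\Lambda^k\No$ with $\Lambda^{3-k}M_\C$. It identifies $\partial_i\wedge\Lambda^{k-1}\No$ with $\Lambda^{3-k}P_i^\perp$. The four cases of Proposition \ref{prop:homology} therefore contribute, in order:
\begin{enumerate}
\item $\zc\otimes\Lambda^k\No$ to $HH^k$;
\item $x_\alpha\ell^{-1}\partial_i\wedge\Lambda^{k-1}\No$ to $HH^k$, for each $\alpha\in\Int\sigma_i$;
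\item one copy of $\C$ to each of $HH^2$ and $HH^3$, for each zigzag cycle and each $n\ge1$;
\item $\C\Q_0$ to $HH^3$.
\end{enumerate}
These are the summands in the theorem, with the stated weights.
\end{proof}

\subsection{Batalin--Vilkovisky structure}\label{sec:BV}
Define $\lambda\colon HH^*(J)\to\C[M]\otimes\Lambda^*\No$ by
\[
\rho(f\cap\pi)=\iota_{\lambda(f)}(\ell\,\vol),
\]
where $\iota_{u_1\wedge\dots\wedge u_k}=\iota_{u_1}\cdots\iota_{u_k}$. Signs are chosen so that $HH_*(J)$ is a left module under $\cap$, and so that a derivation $\xi$ sends $p_0\otimes p_1\otimes\cdots$ to $p_0\xi(p_1)\otimes\cdots$. For a complex grading $u$, let $E_u$ be the derivation $a\mapsto u(a)a$. We identify cohomology classes with classes in the complexes $D^\nu$ by \eqref{eq:shift}.

\begin{prop}\label{prop:BV}
\leavevmode
\begin{enumerate}
\item The space $HH^1(J)$ is spanned by those derivations $x^\mu E_u$ of $\hJ$ that preserve $J$. Such a derivation multiplies the class of a $1$-cycle $\sum c_aa\in D^\nu$ to the class of $\sum c_au(a)h(a)\in D^{\nu+\mu}$.
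\item Multiplication by $x^\mu\in\zc$ is induced by the inclusion $D^\nu\subset D^{\nu+\mu}$.
\item The operator $\Delta$ sends a vertex $v\in D^\nu$ to the $1$-cycle traced by any closed path at $v$ of weight $\nu$.
\item The map $\lambda$ is an algebra homomorphism, and it carries $\Delta$ to $x^\mu\zeta\mapsto x^\mu\iota_{\mu+\omega}\zeta$ for $\zeta\in\Lambda^*\No$. It is injective on $HH^0$, on $HH^1$, and on the span of $HH^1\cup HH^1$.
\end{enumerate}
\end{prop}

Since $HH^*(J)$ is graded commutative and vanishes above degree three, these rules determine all products and $\Delta$, and hence the bracket.

\begin{proof}
Proposition \ref{prop:homology} shows that $\lambda$ is injective on $HH^0$ and $HH^1$. Cap product with a derivation commutes with localization and with the Morita equivalence, and on forms it is contraction. So if $x^\mu E_u$ preserves $J$, then
\begin{equation}\label{eq:cap}
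\rho(x^\mu E_u\cap y)=x^\mu\iota_u\rho(y),
\end{equation}
and in particular $\lambda(x^\mu E_u)=x^\mu u$.

(1) By Theorem \ref{thm:toric}(3), $J$ is preserved by $x^\mu E_u$ for $\mu\in M^+$, and by $x_\alpha\ell^{-1}E_{\deg_{P_i}}$ for $\alpha\in\Int\sigma_i$. Their images span $\lambda(HH^1)$, so they span $HH^1$. The formula follows from
\[
x^\mu E_u\cap(x^\nu a^{-1}\otimes a)=u(a)\,x^{\nu+\mu}h(a).
\]

(2) This is clear from the basis in Lemma \ref{lem:weights}.

(3) For a closed path $a_1\cdots a_r$ at $v$, we have $B(a_1\cdots a_r)=v\otimes a_1\cdots a_r$ in the normalized complex. Modulo boundaries, $q\otimes pp'$ equals $qp\otimes p'+p'q\otimes p$. Iterating gives $\sum_jx^\nu a_j^{-1}\otimes a_j$.

(4) When one factor has degree at most one, multiplicativity follows from $\zc$-linearity, (1) and \eqref{eq:cap}. Otherwise both products vanish. The formula for $\Delta$ is \eqref{eq:B}.

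On $HH^2$, the map $\lambda$ can have a kernel only in the weights $\mu_{n\eta_i}-\omega$ with $m_i>1$. Such a weight is negative in $2^{m_i}\ge4$ matchings. A weight of $HH^1$ is negative in at most one matching, so a sum of two of them is negative in at most two. Products of degree one classes therefore avoid these weights.
\end{proof}

\section{Hochschild cohomology of the category of matrix factorizations}\label{sec:mf}

\subsection{The bracket with the potential}
The operator $\{\ell,-\}$ has weight $\omega$. So the cohomology $E^*$ of $\big(HH^*(J),\{\ell,-\}\big)$ is graded by $M$, and hence by $M/\Z\omega=H_1(\Sigma,\Z)$.

\begin{lem}\label{lem:koszul}
The part of $E^*$ in the class $\alpha$ has the following dimensions.
\[
\begin{array}{l|cccc}
&E^0&E^1&E^2&E^3\\ \hline
\alpha=0&1&2&0&|\Q_0|-1\\
\alpha=n\eta_i,\ n\ge1&1&1&m_i-1&m_i-1\\
\alpha\in\Int\sigma_i&0&0&0&0
\end{array}
\]
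This part has weight $\mu_\alpha$ in $E^0$ and $E^1$, and weight $\mu_\alpha-\omega$ in $E^2$ and $E^3$.
\end{lem}

\begin{proof}
Up to signs that do not affect cohomology, duality carries $\{\ell,-\}$ to $B\ell-\ell B$. By \eqref{eq:B}, $\rho$ carries this operator to wedge product with $d\ell=\ell\,\omega$. By Proposition \ref{prop:homology}(1), the summand in the weights $\mu_\alpha,\mu_\alpha+\omega,\mu_\alpha+2\omega,\dots$ is therefore
\[
H_*(X_\alpha)\xrightarrow{\ \omega\wedge\rho\ }\Lambda^*M_\C\xrightarrow{\ \omega\wedge\ }\Lambda^*M_\C\xrightarrow{\ \omega\wedge\ }\cdots .
\]
On $\Lambda^*M_\C$, the kernel and the image of $\omega\wedge$ both equal $\omega\wedge\Lambda^*M_\C\cong\Lambda^*H_1(\Sigma)$. So the sequence is exact after its first two terms. Its cohomology at those terms is the kernel and the cokernel of
\[
\bar\rho\colon H_*(X_\alpha)\xrightarrow{\ \rho\ }\Lambda^*M_\C\longrightarrow\Lambda^*H_1(\Sigma).
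\]
By \eqref{eq:shift}, the kernel in degree $k$ contributes to $E^{3-k}$ in weight $\mu_\alpha-\omega$. The cokernel in degree $k$ contributes to $E^{2-k}$ in weight $\mu_\alpha$.

The target has dimensions $(1,2,1)$. By Proposition \ref{prop:homology}, $\bar\rho$ is an isomorphism for $\alpha\in\Int\sigma_i$. For $\alpha=n\eta_i$, its source has dimensions $(m_i,m_i,0)$ and its ranks are $(1,1,0)$. For $\alpha=0$, its source has dimensions $(|\Q_0|,0,0)$ and its ranks are $(1,0,0)$. This gives the table.
\end{proof}

\subsection{Compactly supported cohomology}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Filter the complex of Theorem \ref{thm:PP} by the subcomplexes
\[
F_n=C^0\oplus\dots\oplus C^{n-1}\oplus\ker(d_J|_{C^n}),\qquad F_{-1}=0 .
\]
This filtration is exhaustive and bounded below, so its spectral sequence converges. The quotient $F_n/F_{n-1}$ has cohomology $HH^n(J)$, and the first differential is induced by $d_\ell$. The second page is therefore $E^*$. The span of the homogeneous cochains is a filtered subcomplex with the same first page, so we may work in it.

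The differential $d_r$ is odd and lowers $n$ by $r$. As $0\le n\le3$, the only one left to consider is $d_3\colon E^3\to E^0$. It is given by $d_3[f]=[d_\ell g]$, where $d_Jg=-d_\ell f$, and so it has weight $2\omega$. By Lemma \ref{lem:koszul}, its image lies in the weights $\mu_\alpha+\omega$, where $E^0$ vanishes. Thus $d_3=0$, and
\[
HH_c^{\mathrm{even}}\cong E^0\oplus E^2,\qquad HH_c^{\mathrm{odd}}\cong E^1\oplus E^3 .
\]

By the table, the class $\alpha=0$ contributes one even dimension and $|\Q_0|+1$ odd dimensions. The latter number is $2g^\vee+K-1$ by \eqref{eq:genus}. The class $n\eta_i$ contributes $m_i$ dimensions of each parity, one for each zigzag cycle of class $-\eta_i$. No other class contributes.
\end{proof}

This also proves \eqref{eq:graphs}. Indeed, $\Gamma_0=\Gamma$ is connected with first Betti number $|\Q_1|-|\Q_2|+1=|\Q_0|+1$, the graph $\Gamma_{n\eta_i}$ is a union of $m_i$ circles, and all other $\Gamma_\alpha$ are empty.

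\begin{rem}
The filtration $F$ is multiplicative, so $E^*$ is the associated graded algebra of $HH_c^*$. The product and BV operator that the spectral sequence supplies in \cite[\S5]{Wong} are those of $E^*$ as a subquotient of $HH^*(J)$. They are therefore given by Proposition \ref{prop:BV}. For the ring $HH_c^*$ itself, see \cite{CHJL}.
\end{rem}

\subsection{Example: mirror to the five punctured sphere}
The suspended pinchpoint, treated in \cite[\S5.3]{Wong}, has three vertices and arrows
\[
d\colon1\to1,\quad a\colon1\to2,\quad g\colon2\to1,\quad f\colon2\to3,\quad b\colon3\to2,\quad c\colon3\to1,\quad e\colon1\to3 .
\]
Its anticlockwise faces are $dag$ and $fceb$, and its clockwise faces are $afbg$ and $cde$. There are five zigzag cycles, of which only $ag$ and $ce$ are parallel.

The corresponding edge of the polygon carries the matchings $\{a,c\}$, $\{a,e\}$, $\{c,g\}$ and $\{e,g\}$. No arrow lies in all four, and $b,d,f$ lie in none. So for $\alpha$ on the ray normal to this edge, $X_\alpha$ is the disjoint union of the two circles $d$ and $fb$. Each such $\alpha$ contributes $\C^2$ to each of $HH^2(J)$ and $HH^3(J)$ in weight $\mu_\alpha-\omega$, and $\C^2$ to each parity of $HH_c^*$. On the other three rays $X_\alpha$ has the homotopy type of one circle. The class $\alpha=0$ contributes $\C$ to $HH_c^{\mathrm{even}}$ and $\C^4$ to $HH_c^{\mathrm{odd}}$, which is the cohomology of a sphere with five punctures.

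\end{document}
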